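\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\up}{\succsim^U}

\title{The Fairness--Efficiency Frontier\\ for Multi-Self Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When agents judge bundles by several objectives, or selves, efficiency may rule out allocations in which no self envies anyone. We determine the size of this conflict in economies with $n$ agents and convex preferences.

The best coefficient of resource utilization that envy-free allocations can guarantee is exactly $2/n$, even with two selves per agent. If each agent has at most $k$ selves, some Pareto optimum is envy-free up to a factor $k$, while any smaller factor can force large economies to waste almost all of their endowment. For fixed $k$ and an envy factor $\alpha\in[1,k]$, the worst-case loss of efficiency, measured by the average gain from a Pareto improvement, is of order exactly $n^{1-\log\alpha/\log k}$. A market with equal incomes and convex tariffs attains this bound.
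\end{abstract}

\section{Introduction}

A family shares one bundle among members with different tastes. An investor who is unsure of the odds values one portfolio under several priors. Both are multi-self agents. \citet{BS} call an allocation \emph{unambiguously envy-free} if no self of any agent prefers another agent's bundle, and they ask whether this is compatible with efficiency. With convex preferences they find that it is for two agents, and that it need not be for three.

Their counterexample leaves the size of the conflict open. Perhaps a little waste always suffices to remove all envy, or a little envy to remove all waste. We show that neither is true, and we find the rate at which one can be traded for the other. Our positive results hold for all continuous, strictly monotone and convex preferences. Our negative results use only linear ones.

We first insist on fairness. The coefficient of resource utilization of \citet{Debreu} is the smallest fraction of the endowment with which every self could be kept as well off as she is. With $n$ agents, the equal split has coefficient at least $1/n$. Theorem \ref{thm:exact} shows that some unambiguously envy-free allocation has coefficient at least $2/n$. Proposition \ref{prop:cycle} shows that this is optimal for every $n$, already with two selves per agent. The possibility for two agents and the impossibility for three are thus the first two cases of one formula.

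We then insist on efficiency. Call an allocation $\alpha$-envy-free if no self envies another agent's bundle once that bundle is divided by $\alpha$. Theorem \ref{thm:po} shows that an economy with at most $k$ selves per agent has a $k$-envy-free Pareto optimum, whatever the numbers of agents and goods. The factor $k$ is a sharp threshold. For each $\alpha<k$ there are economies in which the coefficient of every $\alpha$-envy-free allocation is polynomially small in $n$ (Proposition \ref{prop:tree}).

Our main result describes the whole range between these extremes. Define the \emph{loss} of an allocation as the largest average factor by which agents can gain from a Pareto improvement. For fixed $k$ and $1\le\alpha\le k$, the best loss that $\alpha$-envy-free allocations can guarantee is
\[
\Theta\big(n^{1-\theta}\big),\qquad\text{where }\theta=\frac{\log\alpha}{\log k}
\]
(Theorem \ref{thm:frontier} and Proposition \ref{prop:tree}). Among $n$ couples, for instance, tolerating envy by a factor $1$, $\sqrt2$ or $2$ entails a worst-case loss of order $n$, $\sqrt n$ or $1$. In linear economies the same exponent governs Nash welfare, and a convex program attains it (Theorem \ref{thm:linear}).

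The allocations on this frontier come from a market. Incomes are equal, and the charge for a good is proportional to the quantity bought raised to the power $1/\theta$. Dividing a bundle by $\alpha$ then divides its cost by $k$, so an agent can afford a reduced copy of each self's favorite bundle. The convex tariff discourages specialization, which is the source of the loss. The lower bound shows that no other method does better by more than a constant factor.

\section{Preliminaries}

\subsection{Goods, agents and selves}
We use the model of \citet{BS}. There are $n\ge2$ agents and $G$ divisible goods, with total endowment $e\gg0$. An \emph{allocation} $\x=(x_1,\dots,x_n)$ consists of bundles $x_i\in\mathbb{R}^G_+$ with $\sum_ix_i\le e$. Agent $i$ holds the quantity $x_{ig}$ of good $g$.

We write $\one$ for the all-ones vector, $\delta_g$ for the $g$-th unit vector, and $|z|$ for the sum of the coordinates of $z$. Powers of bundles are taken coordinatewise. None of our notions depends on the units in which goods are measured. In the proofs of positive results we choose units so that $e=n\one$.

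Agent $i$ has a finite nonempty set of selves $S_i$. The utility $u_s:\mathbb{R}^G_+\to\mathbb{R}$ of each self is continuous and strictly increasing in every good. Preferences are \emph{convex}: if $u_s(z)>u_s(z')$, then $u_s(\beta z+(1-\beta)z')>u_s(z')$ for all $\beta\in(0,1)$. These assumptions make $u_s$ quasi-concave. We write $z\up_i z'$ if $u_s(z)\ge u_s(z')$ for all $s\in S_i$.

An economy is \emph{linear} if each $u_s(z)$ is the inner product of $z$ with a strictly positive vector. We then identify the self with that vector.

\subsection{Notions of fairness}
For $\alpha\ge1$, an allocation is \emph{$\alpha$-envy-free} ($\alpha$-EF) if
\[
x_i\up_i x_j/\alpha\qquad\text{for all agents }i,j.
\]
In a linear economy this says that $u_s(x_j)\le\alpha u_s(x_i)$ for all $s\in S_i$. The case $\alpha=1$ is unambiguous envy-freeness (EF). An allocation has the unambiguous \emph{fair-share guarantee} (FS) if $x_i\up_i e/n$ for all $i$.

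The next lemma extends the argument that \citet{BS} use for two agents.

\begin{lemma}\label{lem:pair}
If $x_i\up_i z$ and $x_i+x_j\le(1+\alpha)z$, then $x_i\up_i x_j/\alpha$. In particular, every FS allocation is $(n-1)$-EF.
\end{lemma}
\begin{proof}
Suppose a self of agent $i$ strictly prefers $x_j/\alpha$ to $x_i$. By convexity she also strictly prefers
\[
\frac{1}{1+\alpha}\,x_i+\frac{\alpha}{1+\alpha}\cdot\frac{x_j}{\alpha}=\frac{x_i+x_j}{1+\alpha}
\]
to $x_i$. This bundle is at most $z$, which contradicts $x_i\up_i z$. For the last statement take $z=e/n$ and $\alpha=n-1$.
\end{proof}

\subsection{Measures of efficiency}
An allocation $\y$ is an \emph{improvement} of $\x$ if $y_i\up_i x_i$ for all $i$. The allocation $\x$ is \emph{Pareto optimal} if no improvement makes any self strictly better off. Every allocation has a Pareto optimal improvement, obtained by maximizing the sum of all selves' utilities over the compact set of its improvements.

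The \emph{coefficient of resource utilization} of $\x$ is
\[
\rho(\x)=\min\Big\{\rho\ge0:\ \x\text{ has an improvement }\y\text{ with }\sum_iy_i\le\rho e\Big\}.
\]
Pareto optima have coefficient $1$.

The coefficient can be close to $1$ because one agent is hard to compensate, even though all others could gain a great deal. We therefore also use a measure that counts every agent. The \emph{gain} of agent $i$ from replacing $\x$ by $\y$ is
\[
r_i(\y,\x)=\sup\{r>0:\ y_i/r\up_i x_i\}.
\]
This is the distance function of consumer theory \citep{Deaton}, applied to $\up_i$. In a linear economy it equals $\min_{s\in S_i}u_s(y_i)/u_s(x_i)$. The \emph{loss} of $\x$ is
\[
\lambda(\x)=\sup\Big\{\frac1n\sum_ir_i(\y,\x):\ \y\text{ is an improvement of }\x\Big\}.
\]
If an improvement $\y$ uses at most $\rho e$, with $0<\rho\le1$, then $\y/\rho$ is an improvement in which every gain is at least $1/\rho$. Hence
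\begin{equation}\label{eq:rholambda}
\rho(\x)\ge1/\lambda(\x).
\end{equation}
Finally, the \emph{Nash welfare} of an allocation in a linear economy is
\[
\prod_i\prod_{s\in S_i}u_s(x_i)^{1/(n|S_i|)}.
\]

\subsection{Market equilibria}
We need an equilibrium from equal incomes in which every self does at least as well as she could on her own with a $1/k$ share of the income. To obtain one, we let agents aggregate their selves in a way that depends on prices. Let $\Delta$ be the set of price vectors $p\ge0$ with $|p|=1$.

\begin{lemma}\label{lem:market}
Let $e=n\one$. Suppose each agent has at most $k$ selves, whose utilities are continuous, strictly increasing and quasi-concave. Then there are $p\in\Delta$ and an allocation $\x$ such that, for every agent $i$:
\begin{enumerate}
\item[(i)] $p\cdot x_i\le1$;
\item[(ii)] $x_i\up_i z$ for every bundle $z\le e$ with $p\cdot z\le1/k$;
\item[(iii)] $p\cdot z\ge1$ for every bundle $z$ with $z\up_i x_i$.
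\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=[0,n+1]^G$ and $K(p,w)=\{z\in Q:p\cdot z\le w\}$. For fixed $w>0$, this correspondence is continuous on $\Delta$ and has nonempty, compact, convex values. Define
\[
v_s(p)=\max_{z\in K(p,1/k)}u_s(z),\qquad W_i(p,z)=\min_{s\in S_i}\big(u_s(z)-v_s(p)\big).
\]
By Berge's maximum theorem $W_i$ is continuous. It is also quasi-concave and strictly increasing in $z$. So the set $d_i(p)$ of its maximizers on $K(p,1)$ is nonempty, compact and convex, and is upper hemicontinuous in $p$.

As in \citet{AD}, apply Kakutani's theorem on $\Delta\times Q^n$. It yields $(p,\x)$ such that $x_i\in d_i(p)$ for all $i$, and $p$ maximizes $p'\cdot\sum_ix_i$ over $p'\in\Delta$. Then (i) holds, and $\max_g\sum_ix_{ig}=p\cdot\sum_ix_i\le n$. So $\x$ is an allocation.

For (ii), let each self of agent $i$ choose a best bundle in $K(p,1/k)$. The coordinatewise maximum $z^*$ of these bundles lies in $K(p,1)$, and $W_i(p,z^*)\ge0$. Hence $W_i(p,x_i)\ge0$, so $u_s(x_i)\ge v_s(p)$ for all $s\in S_i$.

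For (iii), suppose $z\up_i x_i$ and $p\cdot z<1$. For small $\beta>0$, the bundle $z'=(1-\beta)x_i+\beta z$ costs less than $1$ and has all coordinates below $n+1$. By quasi-concavity $z'\up_i x_i$. Adding a small multiple of $\one$ to $z'$ gives a bundle in $K(p,1)$ with a higher value of $W_i$ than $x_i$, a contradiction.
\end{proof}

\section{Exact envy-freeness}

Theorem \ref{thm:exact} and Proposition \ref{prop:cycle} together show that the best coefficient that EF allocations can guarantee is $2/n$. The guarantee holds for any number of selves, and two selves suffice to make it tight.

\begin{theorem}\label{thm:exact}
Every economy has an allocation $\x$ that is EF and FS and has $\rho(\x)\ge2/n$.
\end{theorem}
\begin{proof}
For $t>0$, let $c(t)$ be the least $c$ for which there are bundles $x_i\up_i t\one$ with $\sum_ix_i\le c\one$. Compactness shows that the minimum is attained and that $c$ is lower semicontinuous. Adding $\varepsilon\one$ to each minimizing bundle makes every self strictly prefer it to $t\one$, so $c(t')\le c(t)+n\varepsilon$ for all $t'$ near $t$. Thus $c$ is continuous. There are three cases.

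If $c(1)\ge2$, take the equal split. Its coefficient is $c(1)/n\ge2/n$.

If $c(t)=2t$ for some $t\in[1,n/2]$, take the bundles that attain $c(t)$. They form an FS allocation $\x$, which is EF by Lemma \ref{lem:pair} with $z=t\one$. Any improvement of $\x$ gives each agent $i$ a bundle $y_i\up_i t\one$. Hence $\rho(\x)\ge c(t)/n\ge2/n$.

Otherwise, continuity gives $c(n/2)<n$. Let $\x$ be a Pareto optimal improvement of the bundles that attain $c(n/2)$. Then $x_i\up_i e/2$ for all $i$. So $\x$ is FS, it is EF by Lemma \ref{lem:pair} with $z=e/2$, and $\rho(\x)=1$.
\end{proof}

For the converse we seat the agents around a circle, with one good between each two neighbors. Each agent cares almost exclusively about the two goods next to her. Small differences in taste nevertheless prevent anyone from holding noticeably more than $1/n$ of any good.

\begin{proposition}\label{prop:cycle}
For every $n\ge3$ and $\varepsilon>0$, there is a linear economy with two selves per agent in which every EF allocation has $\rho(\x)\le2/n+\varepsilon$.
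\end{proposition}
\begin{proof}
Index agents and goods by the integers modulo $n$, and let $e=\one$. Let $d_i$ be the vector whose $g$-th coordinate is $((g-i)\bmod n)/n\in[0,1)$. Then
\begin{equation}\label{eq:d}
d_i-d_{i+1}=\tfrac1n\one-\delta_i.
\end{equation}
With $\eta=\varepsilon/(8n^2)$, the two selves of agent $i$ are
\[
a_i=\delta_i+\eta(\one+d_i),\qquad b_i=\delta_{i+1}+\eta\one.
\]
Fix an EF allocation $\x$, and let $m_g=\frac1n\sum_jx_{jg}\le\frac1n$.

\medskip
\textbf{Claim 1: $\sum_i(x_{ii}-m_i)\le0$.}
Self $a_i$ does not envy agent $i-1$, and self $b_{i-1}$ does not envy agent $i$. Add these two inequalities. Since $a_i-b_{i-1}=\eta d_i$, we get $d_i\cdot(x_i-x_{i-1})\ge0$. Summing over $i$ and using \eqref{eq:d},
\[
0\le\sum_i(d_i-d_{i+1})\cdot x_i=\sum_i\Big(\frac{|x_i|}{n}-x_{ii}\Big)=\sum_i(m_i-x_{ii}).
\]

\textbf{Claim 2: $x_{ji}\le1/n+2\eta n^2$ for all $i,j$.}
Self $a_i$ does not envy agent $j$, and $|x_i|\le n$. Hence
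\begin{equation}\label{eq:own}
x_{ji}\le a_i\cdot x_j\le a_i\cdot x_i\le x_{ii}+2\eta n.
\end{equation}
Averaging over $j$ gives $x_{ii}-m_i\ge-2\eta n$ for every $i$. By Claim 1, each of these differences is therefore at most $2\eta n(n-1)$. Substituting in \eqref{eq:own} proves the claim.

\medskip
By Claim 2, every self has utility at most $\tau=1/n+4\eta n^2$. So the bundles $y_i=\tau(\delta_i+\delta_{i+1})$ leave every self at least as well off. They use $2\tau=2/n+\varepsilon$ of each good.
\end{proof}

\section{Exact efficiency}

At a suitable Pareto optimum, envy is bounded by the number of selves and does not grow with the economy. This bound is lost if we also demand the fair-share guarantee.

\begin{theorem}\label{thm:po}
If each agent has at most $k$ selves, there is a $k$-EF Pareto optimum.
\end{theorem}
\begin{proof}
Take $(p,\x)$ from Lemma \ref{lem:market}, and let $\y$ be a Pareto optimal improvement of $\x$. By (iii), $p\cdot y_j\ge1$ for every $j$. Since $\sum_jp\cdot y_j\le n$, all of these are equalities. So $y_j/k$ costs $1/k$, and (ii) gives $y_i\up_i x_i\up_i y_j/k$.
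\end{proof}

Lemma \ref{lem:market} also holds with $G$ in place of $k$, because the coordinatewise maximum of all bundles in $K(p,1/G)$ costs at most $1$. Moreover, the Pareto optimal improvements of the equal split are $(n-1)$-EF by Lemma \ref{lem:pair}. So there is always a $\min\{k,G,n-1\}$-EF Pareto optimum.

The Pareto optima constructed by \citet{BS} are FS. For such allocations the factor $n-1$ cannot be lowered.

\begin{proposition}\label{prop:fs}
Let $n\ge3$ and $1\le\alpha<n-1$. There is a linear economy with two goods, in which one agent has two selves and all others have one, such that no FS Pareto optimum is $\alpha$-EF.
\end{proposition}
\begin{proof}
Let $e=(1,n-1)$ and $\eta>0$. Agent $1$ has the self $(1+\eta,1)$. Agents $2,\dots,n-1$ have the self $(1,1)$. Agent $n$ has the selves $(1,\eta)$ and $(\eta,1)$. At a Pareto optimum,
\begin{equation}\label{eq:corner}
x_{12}=0\qquad\text{or}\qquad x_{j1}=0\ \text{ for all }1<j<n,
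\end{equation}
since otherwise a one-for-one exchange benefits agent $1$ and harms nobody.

Suppose that an $\alpha$-EF and FS Pareto optimum exists for every $\eta>0$. Let $\x$ be a limit point of these allocations as $\eta\to0$. It satisfies \eqref{eq:corner}. By FS, $|x_i|\ge1$ for $i<n$, and $x_n\ge e/n$. Since $|e|=n$, all of these hold with equality and nothing is left over. Either case of \eqref{eq:corner} then gives $x_{11}\ge(n-1)/n=(n-1)x_{n1}$. But the $\alpha$-EF condition for the self $(1,\eta)$ gives $x_{11}\le\alpha x_{n1}$ in the limit, a contradiction.
\end{proof}

\section{The frontier}

Throughout this section $k\ge2$, $1\le\alpha\le k$ and $\theta=\log\alpha/\log k$. We first construct $\alpha$-EF allocations with loss at most $n^{1-\theta}$. We then show that this bound is tight up to a factor that depends only on $k$.

\subsection{Markets with convex tariffs}

\begin{theorem}\label{thm:frontier}
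If each agent has at most $k$ selves, there is an $\alpha$-EF allocation $\x$ with $\lambda(\x)\le n^{1-\theta}$, and hence $\rho(\x)\ge n^{\theta-1}$.
\end{theorem}
\begin{proof}
For $\alpha=1$ take the equal split. If $y_i/r\up_i\one$, then some coordinate of $y_i/r$ is at least $1$. So no gain exceeds $n$.

For $\alpha>1$ let $q=1/\theta\ge1$, so that $\alpha^q=k$. Define auxiliary utilities
\[
\tilde u_s(z)=u_s(z^{1/q}).
\]
They are continuous and strictly increasing. They are also quasi-concave, because $z\mapsto z^{1/q}$ is concave in each coordinate and $u_s$ is increasing and quasi-concave. Apply Lemma \ref{lem:market} to the auxiliary economy to obtain $p$ and $\tilde{\x}$. Put $x_i=\tilde x_i^{1/q}$.

\medskip
\textbf{Claim 1: $\x$ is an allocation.}
By Jensen's inequality, for every good $g$,
\[
\frac1n\sum_ix_{ig}\le\Big(\frac1n\sum_i\tilde x_{ig}\Big)^{1/q}\le1.
\]

\textbf{Claim 2: $\x$ is $\alpha$-EF.}
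By (i), the bundle $\tilde x_j/k$ costs at most $1/k$. So (ii) gives, for every $s\in S_i$,
\[
u_s(x_i)=\tilde u_s(\tilde x_i)\ge\tilde u_s(\tilde x_j/k)=u_s(x_j/\alpha).
\]

\textbf{Claim 3: $\lambda(\x)\le n^{1-\theta}$.}
Let $\y$ be an improvement of $\x$, with gains $r_i$. If $y_i/r\up_i x_i$, then $\tilde u_s((y_i/r)^q)\ge\tilde u_s(\tilde x_i)$ for all $s\in S_i$, and (iii) gives $p\cdot y_i^q\ge r^q$. Therefore
\[
\sum_ir_i^q\le\sum_gp_g\sum_iy_{ig}^q\le\sum_gp_g\Big(\sum_iy_{ig}\Big)^q\le n^q.
\]
By Jensen's inequality, $\frac1n\sum_ir_i\le(n^{q-1})^{1/q}=n^{1-\theta}$.

\medskip
The bound on $\rho(\x)$ follows from \eqref{eq:rholambda}.
\end{proof}

In terms of the original goods, $\x$ is an equilibrium of a market in which each agent has income $1$ and the bundle $z$ costs $\sum_gp_gz_g^q$. The exponent $q=1$ gives the usual linear prices. As $q\to\infty$, the market becomes a ration of one fair share per agent.

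\subsection{Linear economies}
For linear selves no fixed point is needed. It suffices to change the supply constraints in the convex program of \citet{EG}.

\begin{theorem}\label{thm:linear}
Consider a linear economy with $e=n\one$ and at most $k$ selves per agent. Let $\alpha>1$ and $q=1/\theta$. Suppose $\x\ge0$ maximizes
\[
\sum_i\frac1{|S_i|}\sum_{s\in S_i}\ln u_s(x_i)\quad\text{subject to}\quad\sum_ix_{ig}^q\le n\ \text{ for all }g.
\]
Then $\x$ is an $\alpha$-EF allocation, and its Nash welfare is at least $n^{\theta-1}$ times the maximum over all allocations.
\end{theorem}
\begin{proof}
Feasibility follows as in Claim 1 above. All utilities are positive at the optimum. For $s\in S_i$, let $\varphi_s$ be the vector with $\varphi_s\cdot z=u_s(z)/u_s(x_i)$ for all $z$. The program is convex and has a strictly feasible point. So there are Kuhn--Tucker multipliers $p_g/q\ge0$ such that
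\begin{equation}\label{eq:kkt}
\frac1{|S_i|}\sum_{s\in S_i}\varphi_{sg}\le p_gx_{ig}^{q-1},\qquad\text{with equality if }x_{ig}>0,
\end{equation}
where $0^0=1$. Multiplying by $x_{ig}$ and summing over $g$ gives $p\cdot x_i^q=1$. By \eqref{eq:kkt} every $p_g$ is positive, so every constraint binds. Summing over $i$ now gives $|p|=1$.

We claim that every bundle $z$ satisfies
\begin{equation}\label{eq:key}
\frac1{|S_i|}\sum_{s\in S_i}\Big(\frac{u_s(z)}{u_s(x_i)}\Big)^q\le p\cdot z^q.
\end{equation}
For $q=1$ this is immediate from \eqref{eq:kkt}. For $q>1$, \eqref{eq:kkt} forces $x_i\gg0$. The weights $\varphi_{sg}x_{ig}$ sum to $1$ over $g$, so Jensen's inequality gives
\[
(\varphi_s\cdot z)^q\le\sum_g\varphi_{sg}x_{ig}\,(z_g/x_{ig})^q.
\]
Averaging over $s$ and applying \eqref{eq:kkt} proves \eqref{eq:key}.

With $z=x_j$, \eqref{eq:key} gives $u_s(x_j)/u_s(x_i)\le k^{1/q}=\alpha$. With $z=y_i$ for an arbitrary allocation $\y$, the average over $i$ of the right side of \eqref{eq:key} is at most $n^{q-1}$, as in Claim 3 above. The weighted AM--GM inequality then bounds the ratio of the Nash welfare of $\y$ to that of $\x$ by $n^{1-1/q}$.
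\end{proof}

For $\alpha=1$, the equal split gives the corresponding guarantee $1/n$.

\subsection{The frontier cannot be improved}

Most agents in the next economy have a single self and would gain much from specializing in a favorite good. The others form a tree, in which each agent has one self for each of her $k$ children. To keep her selves from envying, a parent must hold about a $1/\alpha$ fraction of what her children hold together. Specialization at the leaves therefore requires a large bundle at the root, which the other agents envy in turn.

\begin{proposition}\label{prop:tree}
Fix $k\ge2$ and $1\le\alpha<k$. There is $c>0$, depending only on $k$, with the following property. For all sufficiently large $n$, each statement below holds in some linear economy with $n$ agents and at most $k$ selves per agent.
\begin{enumerate}
\item[(a)] Every $\alpha$-EF allocation $\x$ has an improvement in which at least nine tenths of the agents have gain at least $cn^{1-\theta}$. In particular, $\lambda(\x)\ge\frac9{10}cn^{1-\theta}$.
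\item[(b)] Every $\alpha$-EF allocation $\x$ has $\rho(\x)\le25k^{3/2}\,n^{-(1-\theta)/(3-\theta)}$.
\item[(c)] The maximum Nash welfare is at least $c(n/\ln n)^{1-\theta}$ times that of any $\alpha$-EF allocation.
\end{enumerate}
\end{proposition}

\begin{proof}
The economy has two parameters: an integer $L\ge1$ with $N:=k^L\le n/2$, and a number $V$ with
\[
0<V\le B/4,\qquad\text{where }B:=N/\alpha^{L+1}=N^{1-\theta}/\alpha.
\]
There are $N$ goods, and $e=\one$. The goods are the leaves of a complete $k$-ary tree of height $L$. Let $D_v$ be the set of goods at or below node $v$, and write $z(D)=\sum_{g\in D}z_g$.

Each internal node $v$ is an agent, called a \emph{monitor}. For each child $v'$ of $v$ she has a self with utility
\[
z(D_{v'})+\eta|z|,\qquad\text{where }\eta=1/(kn).
\]
There are fewer than $N$ monitors. The remaining $M\ge n-N\ge N$ agents are \emph{specialists}. Specialist $i$ has a favorite good $f(i)$ and one self, with utility
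\[
u_i(z)=|z|+Vz_{f(i)}.
\]
Favorites are assigned as evenly as possible, so each good is the favorite of at most $2M/N$ specialists.

Fix an $\alpha$-EF allocation $\x$. Below, sums over $i$ range over specialists. Let $Y=\sum_ix_{i,f(i)}$ and $H=\sum_g\max_jx_{jg}$, where $j$ ranges over all agents. Then $Y\le2MH/N$.

\medskip
\textbf{Claim 1: The root's bundle satisfies $|x_{\rm root}|\ge H/\alpha^L-N/n$.}
Let $T_0=H$. For $t\ge1$, let $T_t$ be the sum of $x_v(D_v)$ over the monitors $v$ of height $t$. For every monitor $v$, child $v'$ of $v$, and agent $j$,
\[
x_v(D_{v'})+\eta|x_v|\ge x_j(D_{v'})/\alpha.
\]
If $v'$ is a leaf, let $j$ be an agent who holds the most of that good. Otherwise let $j=v'$. Summing over all monitors of height $t$ and their children gives
\[
T_t\ge T_{t-1}/\alpha-k\eta\sum_{v\text{ of height }t}|x_v|.
\]
The monitors hold at most $N$ units in total. So iteration gives $|x_{\rm root}|=T_L\ge H/\alpha^L-k\eta N$.

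\medskip
\textbf{Claim 2: $Y\le8N/B$, $\sum_iu_i(x_i)\le3N$, and $|x_j|\le3\alpha N/M$ for every agent $j$.}
Each specialist has $u_i(x_i)\ge|x_{\rm root}|/\alpha\ge BH/N-N/n$. Summing over the $M\le n$ specialists,
\[
\frac{BY}2-N\le\frac{MBH}N-N\le\sum_iu_i(x_i)\le N+VY\le N+\frac{BY}4.
\]
This gives the first bound, and then the second. Some specialist $i$ therefore has $u_i(x_i)\le3N/M$. Since $\x$ is $\alpha$-EF, $|x_j|\le u_i(x_j)\le3\alpha N/M$ for every $j$.

\medskip
\textbf{Claim 3:}
\begin{equation}\label{eq:rho}
\rho(\x)\le\frac{8V}B+\frac{6\alpha}V+\frac{6\alpha N}M.
\end{equation}
Let $w=3\alpha N/M$. Give specialist $i$ the bundle
\[
y_i=\frac{Vx_{i,f(i)}}N\,\one+\frac wV\,\delta_{f(i)}.
\]
Its utility is at least $Vx_{i,f(i)}+w\ge u_i(x_i)$. The first terms of these bundles use $VY/N\le8V/B$ of each good. The second terms use at most $(2M/N)(w/V)=6\alpha/V$ of each good.

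Give a monitor $v$ of height $t$ the amount $w/k^{t-1}$ of every good in $D_v$. Then $y_v(D_{v'})=w\ge|x_v|$ for each child $v'$, and $|y_v|\ge|x_v|$. So none of her selves is worse off. Each good has one ancestor at each height, so the monitors use at most $w\sum_{t\ge1}k^{1-t}\le2w$ of it. This proves \eqref{eq:rho}.

\medskip
It remains to choose the parameters. In each case $N$, and hence $B$, tends to infinity with $n$.

(a) Let $N$ be the largest power of $k$ that is at most $n/(37k)$, and let $V=B/48$. Then $M\ge36kN$ and $M\ge73n/74$. For large $n$, each term in \eqref{eq:rho} is at most $1/6$. So some improvement of $\x$ leaves half of every good unused. Divide that half equally among the specialists whose favorite it is. We obtain an improvement $\y$ in which every specialist has
\begin{equation}\label{eq:gain}
u_i(y_i)\ge V\cdot\frac N{4M}=\frac{BN}{192M}.
\end{equation}
By Claim 2, at least $19M/20\ge9n/10$ specialists have $u_i(x_i)\le60N/M$. Each of them has gain at least $B/11520$. Since $N>n/(37k^2)$, we have $B\ge n^{1-\theta}/(37k^3)$, which proves (a).

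(b) Let $\gamma=(1-\theta)/(3-\theta)$. Let $N$ be the largest power of $k$ that is at most $\frac12n^{2/(3-\theta)}$. Let $V=\sqrt{\alpha B}$, which is at most $B/4$ for large $n$. Then $N^{-(1-\theta)/2}\le\sqrt{2k}\,n^{-\gamma}$ and $N/M\le n^{-\gamma}$. So \eqref{eq:rho} gives
\[
\rho(\x)\le14\alpha N^{-(1-\theta)/2}+\frac{6\alpha N}M\le\big(14\sqrt{2k}+6\big)\alpha n^{-\gamma}\le25k^{3/2}n^{-\gamma}.
\]

(c) Let $N$ be the largest power of $k$ that is at most $n/\ln n$, and let $V=B/48$. For large $n$ we again have $M\ge36kN$, so there is an improvement $\y$ that satisfies \eqref{eq:gain}. By Claim 2 and the AM--GM inequality, the geometric mean of the specialists' utilities at $\x$ is at most $3N/M$. No self of a monitor is worse off at $\y$. So Nash welfare rises by a factor of at least $(B/576)^{M/n}$. For large $n$ we have $1\le B/576\le n$ and $M/n\ge1-1/\ln n$, so this factor is at least $B/(3\cdot576)$. Finally, $B\ge(n/\ln n)^{1-\theta}/k^2$.
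\end{proof}

Part (a) matches Theorem \ref{thm:frontier} up to a factor that depends only on $k$. Part (c) matches Theorem \ref{thm:linear} up to a logarithmic factor. Part (b) shows that the factor $k$ in Theorem \ref{thm:po} cannot be lowered, even if we ask only for a coefficient that stays bounded away from zero.

We have not determined the exact rate at which the coefficient itself decays when $1<\alpha<k$. Its exponent lies between $(1-\theta)/(3-\theta)$ and $1-\theta$. We also leave open the shape of the frontier when $k$ grows with $n$.

\section{Indivisible goods}

The threshold $k$ survives indivisibility. Suppose finitely many items are partitioned into bundles $A_1,\dots,A_n$. Each self has an additive utility with a positive value for every item. The allocation is \emph{$\alpha$-EF up to $\ell$ items} if, for all $i,j$ and $s\in S_i$, there is $R\subseteq A_j$ with $|R|\le\ell$ and $u_s(A_j\setminus R)\le\alpha u_s(A_i)$. Pareto optimality now refers to allocations of whole items.

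\begin{theorem}\label{thm:items}
Suppose each agent has at most $k$ selves, where $k\ge2$.
\begin{enumerate}
\item[(a)] Some Pareto optimum is $k$-EF up to $k$ items.
\item[(b)] For $1\le\alpha<k$, all sufficiently large $n$, and every $\ell$, there is an instance with $n$ agents in which no Pareto optimum is $\alpha$-EF up to $\ell$ items.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) If there are fewer items than agents, give the items to distinct agents so as to maximize the sum of all selves' utilities. Any improvement also gives the items to distinct agents, so this allocation is Pareto optimal. Removing one item removes all envy.

Otherwise we adapt the exchange argument of \citet{CKMPSW}. Repeat selves so that each agent has exactly $k$. Choose an allocation that maximizes $\prod_i\prod_{s\in S_i}u_s(A_i)$. The maximum is positive, so the allocation is Pareto optimal. For an item $g$, put
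\[
w_i(g)=\sum_{s\in S_i}\frac{u_s(g)}{u_s(A_i)}.
\]
Then $\sum_{g\in A_j}w_j(g)=k$ for every $j$.

Fix $i\ne j$. We may assume $|A_j|>k$. Let $R$ consist of the $k$ items of $A_j$ with the largest values of $w_j$, and let $\tau$ be the largest value of $w_j$ on $A_j\setminus R$. Then $\tau\le k/(k+1)<1$. Moving an item $g\in A_j\setminus R$ to agent $i$ multiplies the product by at least $(1+w_i(g))(1-w_j(g))$. This cannot exceed $1$, so $w_i(g)\le w_j(g)/(1-\tau)$. Therefore
\[
\sum_{s\in S_i}\frac{u_s(A_j\setminus R)}{u_s(A_i)}=\sum_{g\in A_j\setminus R}w_i(g)\le\frac{k-k\tau}{1-\tau}=k.
\]

(b) Take the economy of Proposition \ref{prop:tree}(b), with $n$ so large that every $\alpha$-EF allocation has coefficient below $1$. Cut each good into $T$ equal items. Suppose that for every $T$ some Pareto optimum $\x^T$ is $\alpha$-EF up to $\ell$ items. A subsequence converges to an $\alpha$-EF allocation $\x$ of the divisible goods. Since $\rho(\x)<1$, some allocation $\y$ is strictly better than $\x$ for every self. Round $\y$ down to multiples of $1/T$ and distribute the remaining items arbitrarily. For large $T$ in the subsequence, the result Pareto dominates $\x^T$, a contradiction.
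\end{proof}

\section{Related work}

\subsection{Multi-self agents and families}
The closest work is that of \citet{BS}. Besides the results described in the introduction, they show that FS Pareto optima always exist. Under strict convexity, some of these are envy-free for the leximin aggregation of each agent's selves. The function $W_i$ in Lemma \ref{lem:market} resembles their minimum of normalized utilities, except that our normalization moves with prices. Their three-agent example uses agents with overlapping tastes to force equal bundles, and Proposition \ref{prop:cycle} develops this idea.

\citet{SN} obtain the same contrast between two and three families in cake-cutting. Neither paper quantifies the conflict, and we know of no earlier bounds on the trade-off studied here. Welfare analysis with unambiguous preferences is developed by \citet{BR} and \citet{Mandler}.

\subsection{Measures of envy and nonlinear prices}
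For agents with one self, equal-income markets give envy-free Pareto optima \citep{Foley,Varian}. This is the case $k=1$ of Theorem \ref{thm:po}. Measuring envy by scaling bundles goes back to \citet{Chaudhuri} and \citet{DT}. \citet{CKKK} study the utilitarian cost of fairness, and \citet{FMP} study trade-offs between approximate fairness and Nash welfare for indivisible goods. Both consider agents with one self.

Nonlinear prices have been used to implement welfare objectives by \citet{GHP} and \citet{GP}. We use them to limit envy, and the curvature of the tariff selects the point on the frontier.

\subsection{Indivisible goods among groups}
With $n$ couples, envy-freeness up to $O(\sqrt n)$ items is always attainable \citep{MS}. \citet{Dupre} shows that this order is necessary. His proof adds the no-envy inequalities of two partners, as our Proposition \ref{prop:tree} does for the $k$ selves of a monitor. \citet{GY} show that envy-freeness up to one item can fail for three couples. They also show that groups of size $k$ admit a fractionally Pareto optimal allocation that is proportional up to $k$ items.

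Theorem \ref{thm:items} gives an envy-based guarantee of the same kind. For couples, allowing envy by a factor $2$ reduces the number of items to be removed from order $\sqrt n$ to $2$, and is compatible with Pareto optimality. With any smaller factor, no number of removed items restores that compatibility in large economies.

\end{document}
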